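\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\CC}{\mathcal C_0}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathbf X}
\newcommand{\Mbd}{M_s^{bd}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Exact and fully faithful functors from \'etale $P_+$-modules\\ to $G$-equivariant sheaves on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a split reductive group over $\Qp$ and let $I$ be a non-empty set of simple roots. We construct an exact and fully faithful functor from the \'etale $T_+$-modules over the Fontaine ring with variables indexed by $I$ to the $G$-equivariant sheaves on the flag variety. For one root it is the functor of Schneider, Vign\'eras and Z\'abr\'adi, who proved that it is faithful. For the set of all simple roots, such sheaves had been obtained only by starting from a representation of $G$. We also obtain exact and fully faithful functors for every parabolic subgroup of every reductive group over a $p$-adic field, on \'etale modules over microlocalized Iwasawa algebras.
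\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations}
Let $o$ be the ring of integers of a finite extension of $\Qp$, with uniformizer $\varpi$ and residue field $\kappa$. Let $G$ be the group of rational points of a connected reductive group over a finite extension of $\Qp$. We fix opposite proper parabolic subgroups $P=NL$ and $\overline P=L\overline N$ and a compact open subgroup $N_0\subset N$, and we put
$$L_+=\{t\in L\mid tN_0t^{-1}\subset N_0\},\quad P_+=N_0L_+,\quad \mathfrak X=G/\overline P,\quad \CC=N_0\overline P/\overline P .$$
For $t\in L_+$, a \emph{$t$-system} is a set $J\subset N_0$ of representatives of $N_0/tN_0t^{-1}$. The letter $s$ denotes a \emph{strictly dominant} element: it lies in $L_+$, is central in $L$, and $s^kns^{-k}\to1$, $s^{-k}\bar ns^k\to1$ as $k\to\infty$, uniformly for $n,\bar n$ in compact subsets of $N,\overline N$. Sheaves are sheaves of abstract $o$-modules, so no continuity is required of their morphisms.

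By the \emph{split case} we mean the setting of \cite{SVZ}: $G$ is split over $\Qp$, $P$ is a Borel subgroup, $L=T$ is a torus, and $N_0=\prod_{\gamma>0}u_\gamma(\Zp)$. Then $g\overline P\mapsto gw_0P$ identifies $\mathfrak X$ with $G/P$. Let $\Delta$ be the set of simple roots and $x_\alpha:N\to\Qp$ the coordinate of $\alpha\in\Delta$. For $\emptyset\ne I\subset\Delta$ let $\mathcal O_{\mathcal E,I}$ be the $p$-adic completion of
$$o[[X_\alpha\mid\alpha\in I]][X_\alpha^{-1}\mid\alpha\in I].$$
An element $t\in T_+$ acts on it by $\varphi_t(X_\alpha)=(1+X_\alpha)^{\alpha(t)}-1$. We write $\mathcal M^{et}_{I}(T_+)$ for the abelian category of finitely generated $\mathcal O_{\mathcal E,I}$-modules $D$ with a semilinear action of $T_+$ whose linearizations $\varphi_t^*D\to D$ are bijective. These are $o[P_+]$-modules, $u\in N_0$ acting as $\prod_{\alpha\in I}(1+X_\alpha)^{x_\alpha(u)}$.

\subsection{General overview}
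In Colmez's correspondence for $GL(2,\Qp)$, the passage from a $(\varphi,\Gamma)$-module $D$ to a representation goes through an equivariant sheaf on $\mathbb P^1(\Qp)$ with sections $D$ over $\Zp$ (\cite{C}; see \cite{DEG} for families). In the split case and for $I=\{\alpha\}$, Schneider, Vign\'eras and Z\'abr\'adi generalized this sheaf. Their main theorem \cite[Thm.~1.8]{SVZ} provides faithful functors $\mathbb Y_s,\mathbb Y_\cap,\mathbb Y_\cup$ from $\mathcal M^{et}_{\{\alpha\}}(T_+)$ to $G$-equivariant sheaves on $\mathfrak X$. Erd\'elyi and Z\'abr\'adi \cite{EZ} extended the construction, still for one root, to the pseudocompact modules produced by Breuil's functor \cite{B}.

The generalized Montr\'eal functor $D^\vee_\Delta$ of \cite{Z1} uses all the simple roots at once. Z\'abr\'adi remarks there that the limits defining the sheaf of \cite{SVZ} then do not seem to converge. He builds instead a sheaf from a smooth representation $\pi$ of $G$ together with a quotient of $D_\Delta^\vee(\pi)$, taking the action of $G$ from $\pi$. These sheaves, which depend on $\pi$, are the main tool of Jakov\'ac and Z\'abr\'adi \cite{JZ}.

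We construct a sheaf from the module alone, for any set of simple roots, and we show that neither morphisms nor exact sequences are lost. There are three steps.

1. To any complete $P_+$-module $E$ on which $N_0$ and $s$ generate an equicontinuous monoid we attach a $G$-equivariant sheaf. Its global sections are functions $G\to E$ and $G$ acts by translation, so no product formula has to be proved.

2. If $E$ is \'etale over a quotient $N_0/H_0$, then under mild conditions the sections over $\CC$ are parametrized by bounded families in $E$, their $H_0$-coinvariants are $E$, and equivariant maps between such modules are automatically continuous. This gives exactness and full faithfulness.

3. We check these conditions for a completion $\widehat D$ of $D\in\mathcal M_I^{et}(T_+)$. Modulo $\varpi$ it is the module of analytic sections of $D$ on a product of punctured open discs. The functor $D\mapsto\widehat D$ is itself exact and fully faithful.

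\subsection{Harmonic functions}\label{harm}
Let $E$ be an $o[P_+]$-module. A function $F$ from $G$ or from $P_+$ to $E$ is \emph{harmonic} if
\begin{equation}\tag{H}
F(g)=\sum_{u\in J}ut\,F(gut)\qquad\text{for all $g$, all $t\in L_+$ and all $t$-systems $J$.}
\end{equation}
In particular $F(gb)=b^{-1}F(g)$ when $b$ is invertible in $P_+$. When $E$ is contracting (Definition \ref{contr}, where bounded sets are also defined), we denote by $\FF_s(E)$ the module of harmonic functions $F:G\to E$ such that
\begin{itemize}
\item[(A)] $F(g\bar ns^k)-F(gs^k)\to0$ as $k\to\infty$, uniformly for $(g,\bar n)$ in compact subsets of $G\times\overline N$;
\item[(B)] $F(Cs^{\mathbb N})$ is bounded for every compact set $C$.
\end{itemize}
The group $G$ acts by $(g'F)(g)=F(g'^{-1}g)$. This is the space of global sections of our sheaf $\mathfrak Y_s(E)$. The sections over $\CC$ will be the module $\Mbd(E)$ of harmonic functions $P_+\to E$ which satisfy (B) for compact $C\subset P_+$. Neither module changes if $s$ is replaced by a positive power.

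\subsection{Main theorems}

\begin{theorem}\label{main}
In the split case, let $\emptyset\ne I\subset\Delta$ and let $s$ be strictly dominant with $|\alpha(s)|$ independent of $\alpha\in I$.
\begin{itemize}
\item[(i)] The functor
$$\mathbb Y_{I,s}:\ \mathcal M_I^{et}(T_+)\longrightarrow\text{$G$-equivariant sheaves on $\mathfrak X$},\qquad D\mapsto\mathfrak Y_s(\widehat D),$$
is exact and fully faithful. For $I=\Delta$ it is independent of $s$.
\item[(ii)] For $I=\{\alpha\}$ it is isomorphic to the functor $\mathbb Y_s$ of \cite{SVZ}. The functors $\mathbb Y_\cap$ and $\mathbb Y_\cup$ of \cite{SVZ} are also exact and fully faithful.
\end{itemize}
\end{theorem}

\begin{corollary}\label{galois}
If moreover the centre of $G$ is connected, the continuous representations of $\operatorname{Gal}(\overline{\mathbb Q}_p/\Qp)^I$ on finitely generated $o$-modules embed, by an exact and fully faithful functor, in the $G$-equivariant sheaves on $\mathfrak X$.
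\end{corollary}

For general $(G,P)$, let $V$ be a non-zero $L$-equivariant quotient of $N$ which is a $\Qp$-vector space, and let $V_0$ be the image of $N_0$. In section \ref{S4} we define, for $1\le n\le\infty$, rings $\mathcal R_n$ by localizing $(o/\varpi^n)[[V_0]]$ and completing for a family of norms on $V$.

\begin{theorem}\label{general}
Let $G$ and $P$ be arbitrary and let $s$ and $\mathcal R_n$ be as in section \ref{S4}. The functor $\mathfrak Y_s$, from finite projective \'etale $L_+$-modules over $\mathcal R_n$ to $G$-equivariant sheaves on $G/\overline P$, is exact and fully faithful.
\end{theorem}

For instance, let $K/\Qp$ be unramified. An \'etale $(\varphi,\mathcal O_K^\times)$-module over the ring $A$ of \cite{BHHMS}, such as the module $D_A^\otimes(\overline\rho)$ attached there to a Galois representation, becomes after the choice of a central character the module of sections over $\mathcal O_K$ of a $GL(2,K)$-equivariant sheaf on $\mathbb P^1(K)$.

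The next statement is a reciprocity law. We give $\FF_s(\widehat D)$ the topology of pointwise convergence, and $D$ the topology induced by $\widehat D$.

\begin{theorem}\label{recip}
In the situation of Theorem \ref{main}, put $H_0=\{u\in N_0\mid x_\alpha(u)=0\text{ for }\alpha\in I\}$. Let $\Pi$ be a compact $o$-module with a continuous action of $G$. Evaluation at $1$ is a bijection from the continuous $o[G]$-linear maps $\Pi\to\FF_s(\widehat D)$ onto the continuous $o[N_0]$-linear maps $\lambda:\Pi\to D$ such that
\begin{equation}\label{hecke}
\psi_t\lambda(x)=\sum_{h\in H_0/tH_0t^{-1}}\lambda(t^{-1}h^{-1}x)\qquad(t\in T_+,\ x\in\Pi),
\end{equation}
where $\psi_t$ is the canonical left inverse of $t$ on $D$.
\end{theorem}

For $\Pi=\pi^\vee$, condition \eqref{hecke} says that $\psi_t$ is dual to the Hecke action of $t$ on $\pi^{H_0}$. This is the relation on which the Montr\'eal functors of \cite{B,EZ,Z1} are built. So one sheaf, depending only on $D$, receives all the $\pi^\vee$ related to $D$ in this way. We do not determine the $D$ for which a non-zero $\lambda$ exists. For $|I|\ge2$ the completion cannot simply be left out of the construction (Proposition \ref{needed}).

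\subsection{Structure of the paper}
Section \ref{S2} constructs the sheaf. The Riemann sums used there go back to \cite{C,SVZ}, and the passage from an approximate solution to an exact one resembles Hairer's reconstruction theorem \cite{Ha}. Section \ref{S3} proves exactness and full faithfulness for an axiomatic class of modules. It uses an expansion of Haar type and a gliding hump argument in the manner of Peetre \cite{Pe}. Section \ref{S4} proves Theorem \ref{general}. Section \ref{S5} proves Theorem \ref{main}(i), Corollary \ref{galois} and Theorem \ref{recip}, and section \ref{S6} proves Theorem \ref{main}(ii). Results of \cite{SVZ} are numbered as in the arXiv version.

\section{$G$-equivariant sheaf attached to a contracting module}\label{S2}

{\sl In this section $G$, $P$, $N_0$ and $s$ are arbitrary. We fix a compact open subgroup $P_c=N_0L_c$ of $P$ contained in $P_+$, with $L_c\subset L$, and we put $Q=N_0s^{\mathbb N}$.}

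\bigskip We use the following standard facts. Multiplication $N\times L\times\overline N\to G$ is an open embedding. The monoid $P_+=\{b\in P\mid b\CC\subset\CC\}$ is open and closed in $P$. If $C\subset N_0L$ is compact then $Cs^k\subset P_+$ for large $k$. A $t$-system $J$ gives a partition $\CC=\bigsqcup_{u\in J}ut\CC$, and for $t=s^k$ with $k$ large this partition refines any given open covering. Finally $s^kN_0\subset N_0s^k$.

\subsection{Contracting modules}

\begin{definition}\label{contr}
A contracting module is a complete Hausdorff linearly topological $o$-module $E$ with a continuous linear action of $P_+$, in which the open submodules stable by $N_0$ and $s$ form a basis of neighborhoods of $0$. A subset $B\subset E$ is bounded if for each open submodule $U$ there is an open subgroup $P_1\subset P_c$ with $(P_1-1)B\subset U$.
\end{definition}

Compact subsets of $P_+$ act equicontinuously. Replacing $U$ by $\bigcap_{l\in L_c}lU$, we see that the open submodules stable by $P_c$ and $s$ still form a basis. From now on $U$ denotes one of these.

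\begin{lemma}\label{bdd}
(i) Compact sets are bounded. Finite unions and closed $o$-spans of bounded sets are bounded. If for each $U$ we have $B\subset B_U+U$ with $B_U$ bounded, then $B$ is bounded.

(ii) If $C\subset P_+$ is compact and $B$ is bounded, then $CB$ is bounded.
\end{lemma}
\begin{proof}
(i) A compact set has finite image in $E/U$. The rest is clear.

(ii) Given $U$, choose $U'$ with $CU'\subset U$, then $P_2$ with $(P_2-1)B\subset U'$, then $P_1$ with $b^{-1}P_1b\subset P_2$ for all $b\in C$. Then $(P_1-1)bB\subset b(P_2-1)B\subset U$.
\end{proof}

\subsection{Harmonic functions on $P_+$}
Let $E$ be a contracting module.

\begin{lemma}\label{Q}
A function $f:Q\to E$ satisfying {\rm(H)} for $t\in\{1,s\}$ has a unique harmonic extension to $P_+$. The extension lies in $\Mbd(E)$ if and only if $f(Q)$ is bounded.
\end{lemma}
\begin{proof}
Let $b\in P_+$. For large $k$ we can write $b\CC=\bigsqcup_{u\in A}us^k\CC$ with $A\subset N_0$, and then $b^{-1}us^k\in P_+$ for $u\in A$. Condition (H) forces
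$$f(b)=\sum_{u\in A}b^{-1}us^k\,f(us^k).$$
By hypothesis this sum is independent of $A$ and $k$. It defines a harmonic function because $b\CC=\bigsqcup_{u\in J}but\CC$.

Let $C\subset P_+$ be compact, with projection $C_L$ to $L$, and choose $j$ with $C_L^{-1}s^j\subset L_+$. For $b=u_0t_0s^k\in Cs^k$, apply (H) with $t=t_0^{-1}s^j$. It shows that $f(Cs^{\mathbb N})$ lies in the $o$-span of $N_0C_L^{-1}s^jf(Q)$. We conclude by Lemma \ref{bdd}.
\end{proof}

\subsection{Extension to $G$}
We say that a function $F$ on $G$ \emph{vanishes on} an open set $\Omega\subset\mathfrak X$ if $F(g)=0$ whenever $g\CC\subset\Omega$.

\begin{proposition}\label{ext}
Every $f\in\Mbd(E)$ extends to some $F\in\FF_s(E)$ which vanishes on $\mathfrak X-\CC$.
\end{proposition}
\begin{proof}
For a function $\phi:G\to E$ put $\TT_{t,J}\phi(g)=\sum_{u\in J}ut\,\phi(gut)$. Call $\phi$ \emph{negligible} if $\phi(gs^k)\to0$ uniformly for $g$ in compact sets. The operators $\TT_{t,J}$ preserve the negligible functions and condition (B). Define $\tilde f:G\to E$ by $\tilde f(b\bar n)=f(b)$ for $b\in P_+$, $\bar n\in\overline N$, and by $0$ outside $P_+\overline N$.

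a) The function $\tilde f$ satisfies (B). Indeed $N_0\overline P$ is open and closed in $G$. Hence the non-zero values of $\tilde f$ on $Cs^{\mathbb N}$ are values of $f$ on $P_+\cap C's^{\mathbb N}$, for a compact $C'\subset N_0L$. This set is contained in $C''s^{\mathbb N}$ for a compact $C''\subset P_+$.

b) For fixed $t$, the function $\TT_{t,J}\tilde f-\tilde f$ is negligible, uniformly in $J$. To see this let $g$ vary in a compact set $C$. For $g$ in the compact set $C-N_0\overline P$ and $k$ large, $gs^k\CC$ does not meet $\CC$, and all the terms vanish at $gs^k$. For $g\in C\cap N_0\overline P$ write $g=b\bar n$, with $b$ and $\bar n$ in compact subsets of $N_0L$ and $\overline N$. For large $k$ we have $bs^k\in P_+$ and
$$gs^kut=bs^kut\cdot y,\qquad y=(ut)^{-1}(s^{-k}\bar ns^k)(ut).$$
Here $y\to1$ uniformly in $g$ and $u\in N_0$. So $y\in p_1\overline N$ with $p_1\in P_c$ tending uniformly to $1$, and $\tilde f(gs^kut)=p_1^{-1}f(bs^kut)$. The elements $f(bs^kut)$ form a bounded set, hence $\tilde f(gs^kut)-f(bs^kut)\to0$ uniformly. The claim follows, because
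$$\tilde f(gs^k)=f(bs^k)=\sum_{u\in J}ut\,f(bs^kut).$$

c) Fix an $s$-system $J$ and put $\TT=\TT_{s,J}$. Then $\TT^k=\TT_{s^k,J_k}$ for an $s^k$-system $J_k$. If $C=CN_0$, the stability of $U$ by $N_0$ and $s$ gives
\begin{equation}\label{shift}
\phi(Cs^j)\subset U\text{ for all }j\ge k_0\quad\Longrightarrow\quad\TT^k\phi(Cs^j)\subset U\text{ for all }j+k\ge k_0 .
\end{equation}
By b), the series
$$F=\tilde f+\sum_{k\ge0}\TT^k(\TT\tilde f-\tilde f)=\lim_k\TT^k\tilde f$$
therefore converges uniformly on each $Cs^{\mathbb N}$, and $F-\tilde f$ is negligible. We have $\TT F=F$. Condition (B) follows from a) and Lemma \ref{bdd}(i). Condition (A) holds since $\tilde f(g\bar ns^k)=\tilde f(gs^k)$. Each $\TT^k\tilde f$ extends $f$ and vanishes on $\mathfrak X-\CC$, so the same is true of $F$.

d) It remains to prove (H). By b) with $t=1$, we have $F(g)=\lim_k\TT_{s^k,J'_k}\tilde f(g)$ for arbitrary $s^k$-systems $J'_k$. Taking $J'_k=uJ_k$ gives $F(gu)=u^{-1}F(g)$ for $u\in N_0$. On functions with this property $\TT_t=\TT_{t,J}$ is independent of $J$, preserves the property, and satisfies $\TT_t\TT_{t'}=\TT_{tt'}$. As $s$ is central in $L$, the function $\TT_tF-F$ is fixed by $\TT$. It is negligible by b) and c), hence zero by \eqref{shift}.
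\end{proof}

\begin{remark}\label{unif}{\rm The function $\tilde f$ is continuous, hence so is $F$. Moreover, given $g$, $U$ and a bounded set $B$, the proof yields one $k$ such that $F(g)-\TT^k\tilde f(g)\in U$ for all $f$ with $f(Q)\subset B$.}
\end{remark}

\subsection{The sheaf}

\begin{lemma}\label{loc}
Let $F\in\FF_s(E)$.

(i) If $F$ vanishes on each member of a family of open sets, it vanishes on their union.

(ii) If $F(gP_+)=0$, then $F$ vanishes on $g\CC$.
\end{lemma}
\begin{proof}
(i) If $h\CC$ lies in the union and $k$ is large, each $hus^k\CC$ lies in a member of the family. Apply (H).

(ii) We may take $g=1$. Let $h\CC\subset\CC$. For $u\in N_0$ write $hu=b_u\bar n_u$, with $b_u$ and $\bar n_u$ in compact subsets of $N_0L$ and $\overline N$. Given $U$, for large $k$ we have $b_us^k\in P_+$, and (A) gives $F(hus^k)\in F(b_us^k)+U=U$ for all $u$. By (H), $F(h)\in U$.
\end{proof}

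For $\Omega\subset\mathfrak X$ compact open, let $\FF_\Omega$ consist of the $F\in\FF_s(E)$ vanishing on $\mathfrak X-\Omega$.

\begin{theorem}\label{sheaf}
For every finite partition $\mathfrak X=\bigsqcup\Omega_i$ into compact open sets, $\FF_s(E)=\bigoplus\FF_{\Omega_i}$. Consequently the $\FF_\Omega$, with the projections $\Res_\Omega$ as restriction maps, define a $G$-equivariant sheaf $\mathfrak Y_s(E)$ on $\mathfrak X$, functorial in $E$. Restricting functions to $P_+$ gives an isomorphism $\mathfrak Y_s(E)(\CC)\simeq\Mbd(E)$.
\end{theorem}
\begin{proof}
If $\sum F_i=0$ with $F_i\in\FF_{\Omega_i}$, then $F_i$ vanishes on $\Omega_i$ and on its complement, so $F_i=0$ by Lemma \ref{loc}(i). Every compact open set is a finite disjoint union of translates of $\CC$. So, to see that the sum is everything, we may suppose $\Omega_i=g_i\CC$. Given $F$, Proposition \ref{ext} provides $F_i\in\FF_{\Omega_i}$ equal to $F$ on $g_iP_+$. By Lemma \ref{loc}, $F-\sum F_i$ vanishes on each $\Omega_i$ and so is zero.

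We get a sheaf on the basis of compact open sets, hence a sheaf on $\mathfrak X$. It is equivariant because $g\FF_\Omega=\FF_{g\Omega}$. The last map is injective by Lemma \ref{loc} and surjective by Proposition \ref{ext}.
\end{proof}

Thus $\Mbd(E)$ is an \'etale $o[P_+]$-module, with $\psi_b=\Res_{\CC}\circ\, b^{-1}$. For $b,b'\in P_+$ we have
\begin{equation}\label{action}
(\psi_bf)(b')=f(bb'),\qquad(bf)(bb')=f(b'),\qquad(bf)(b')=0\ \text{ if }b'\CC\cap b\CC=\emptyset .
\end{equation}
By (H) it follows that $\ev:\Mbd(E)\to E$, $f\mapsto f(1)$, is $P_+$-equivariant.

\section{Exactness and full faithfulness}\label{S3}

{\sl We now fix a closed subgroup $H\ne N$ of $N$ which is normal in $P$, and we put $H_0=H\cap N_0$ and $N_1=sN_0s^{-1}$.}

\bigskip We choose sets of representatives $J'\subset N_0$ of $N_0/H_0N_1$ and $J''\subset H_0$ of $H_0N_1/N_1$, both containing $1$. Then $J'J''$ is an $s$-system. We have $J'\ne\{1\}$: otherwise $N_0=H_0s^kN_0s^{-k}$ for all $k$, whence $N_0=H_0$ and $N=H$. Let $\mathfrak n\subset o[N_0]$ be the ideal generated by $\varpi$ and the $u-1$.

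\subsection{Tame modules}

\begin{definition}\label{tame}
A contracting module $E$ is tame if:
\begin{itemize}
\item[{\rm T1.}] $E$ is metrizable, each $U$ contains some $p^nE$, and $H_0$ acts trivially.
\item[{\rm T2.}] $s$ is injective on $E$ and $E=\bigoplus_{u\in J'}usE$. We denote by $\psi$ the left inverse of $s$ which kills the summands with $u\ne1$.
\item[{\rm T3.}] Every bounded set lies in a bounded $\psi$-stable $o[N_0]$-submodule.
\item[{\rm T4.}] Some $X\in\mathfrak n$ acts on $E$ by a homeomorphism.
\end{itemize}
An exact sequence $0\to E'\to E\to E''\to0$ of tame modules and continuous $o[P_+]$-linear maps is strict if $E'$ has the induced topology and every bounded subset of $E''$ is the image of a bounded subset of $E$.
\end{definition}

A tame module remains tame when $s$ is replaced by a power. Under T1, for $B$ bounded,
\begin{equation}\label{nil}
\mathfrak n^jB\subset U\quad\text{for large }j .
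\end{equation}
Indeed the $o[N_0]$-module generated by $B$ in $E/U$ is a module over a finite local ring $(o/p^n)[N_0/N']$, with $N'$ open and normal in the pro-$p$-group $N_0$.

\subsection{Free parameters}
A \emph{word} of length $k\geq0$ is a product $\tau=u_1h_1s\cdots u_kh_ks$ with $u_i\in J'$, $h_i\in J''$. The words represent the cosets in $Q/N_0$. We call $\tau$ \emph{free} if $k=0$ or $h_k\ne1$.

\begin{proposition}\label{free}
For $E$ tame, $f\mapsto(f(\tau))_{\tau\text{ free}}$ is a bijection from $\Mbd(E)$ onto the bounded families in $E$ indexed by the free words. If such a family lies in a $\psi$-stable $o[N_0]$-submodule $B$, then $f(Q)\subset B$.
\end{proposition}
\begin{proof}
By Lemma \ref{Q}, a harmonic function on $P_+$ is the same as a function on words with $f(\tau)=\sum_{u\in J'}us\sum_{h\in J''}f(\tau uhs)$. By T2 this relation is equivalent to
\begin{equation}\label{rec}
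f(\tau us)=\psi(u^{-1}f(\tau))-\sum_{h\in J''-\{1\}}f(\tau uhs)\qquad(u\in J').
\end{equation}
So the values at the free words are arbitrary and determine the others by induction on the length. The last assertion follows from \eqref{rec}. With T3 and Lemma \ref{Q} it gives the statement on boundedness.
\end{proof}

For $e\in E$ let $\sigma(e)\in\Mbd(E)$ take the value $e$ at the empty word and $0$ at the other free words. Then $\sigma$ is a linear section of $\ev$, and \eqref{rec} gives
\begin{equation}\label{sigma}
\sigma(e)=\sum_{u\in J'}us\,\sigma(\psi(u^{-1}e)).
\end{equation}

\subsection{Coinvariants}
The compact $p$-adic Lie group $H_0$ has finitely many topological generators $h_1,\dots,h_d$. It is essential that no closure is taken in the next statement.

\begin{proposition}\label{coinv}
For $E$ tame, the kernel of $\ev:\Mbd(E)\to E$ is $\sum_{i}(h_i-1)\Mbd(E)$.
\end{proposition}
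\begin{proof}
The sum lies in the kernel because $H_0$ acts trivially on $E$.

a) Let $\mathfrak a=\sum_i(h_i-1)o[[H_0]]$ be the augmentation ideal of $o[[H_0]]$, and let $\mathfrak m=\mathfrak a+(p)$. The map $h\mapsto h-1$ is a continuous homomorphism from $H_0$ to the finite group $\mathfrak a/\mathfrak a\mathfrak m$. After replacing $s$ by a power, its kernel contains $sH_0s^{-1}$, so that
\begin{equation}\label{frat}
s\mathfrak as^{-1}\subset\mathfrak a\mathfrak m .
\end{equation}
For $f\in\Mbd(E)$ and $b\in P_+$, the function $h\mapsto f(h^{-1}b)$ on $H_0$ is locally constant, because $H$ is normal in $P$ and $f$ is right $H_0$-invariant. Hence $(\mu f)(b)=\int f(h^{-1}b)\,d\mu(h)$ makes $\Mbd(E)$ an $o[[H_0]]$-module. By density of $o[H_0]$ we have $b\mu f=(b\mu b^{-1})bf$.

b) Let $f(1)=0$, and let $B\supset f(Q)$ be a bounded $\psi$-stable $o[N_0]$-submodule. Put $f_k=\sum_\tau\tau\sigma(f(\tau))$, the sum being over the words of length $k$. Then $f_0=0$, and $f_k=f$ on the words of length $\le k$. By \eqref{rec} and \eqref{sigma},
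\begin{equation}\label{haar}
f_{k+1}-f_k=\sum_\tau\ \sum_{u\in J',\,h\in J''}\tau u\,(h-1)\,s\,\sigma(f(\tau uhs)).
\end{equation}

c) Put $B_j=B+o[N_0]sB$ for $j\le0$, and $B_j=p^jo[N_0]s^jB_0$ for $j>0$. Let
$$Y_k=\{y\in\Mbd(E)\mid y(N_0s^j)\subset B_{k-j}\text{ for all }j\ge0\}.$$
This module is stable by $N_0$ and $o[[H_0]]$, and $s\sigma(B)\subset Y_0$. We have $\mathfrak msY_k\subset Y_{k+1}$. For the values on $N_0s^j$ with $j\ge1$ this follows from \eqref{action}. For $j=0$ it holds because $\mathfrak m$ acts on $E$ through $po$. With \eqref{frat} we get $s\mathfrak aY_k\subset\mathfrak aY_{k+1}$. As $\tau u\in N_0s^k$ in \eqref{haar}, we conclude that $f_{k+1}-f_k\in\mathfrak aY_k$. So
$$f_{k+1}-f_k=\sum_i(h_i-1)y_{i,k}\qquad\text{with }y_{i,k}\in Y_k .$$

d) Since $B_j\subset p^jE$ for $j>0$, the series $y_i=\sum_ky_{i,k}$ converges pointwise on $Q$ by T1. Its values lie in the closure of $\sum_jB_j$. Modulo each $U$ this is a finite sum of bounded sets, so it is bounded. Hence $y_i\in\Mbd(E)$ by Lemma \ref{Q}, and $f=\sum_i(h_i-1)y_i$.
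\end{proof}

\subsection{Automatic continuity}

\begin{proposition}\label{auto}
Every $o[P_+]$-linear map $\phi:E\to E'$ between tame modules is continuous.
\end{proposition}
\begin{proof}
By T2, $\phi$ commutes with $\psi$. Let $e_n\to0$ in $E$. We first show that $(\phi(e_n))_n$ is bounded. Choose $u\in J'-\{1\}$. The series $e=\sum_ns^nus\,e_n$ converges since $E$ is contracting, and $\psi u^{-1}\psi^n$ kills both $\sum_{m<n}s^mus\,e_m$ and $\sum_{m>n}s^mus\,e_m\in s^{n+1}E$. So $\psi u^{-1}\psi^n(e)=e_n$. Hence $\phi(e_n)=\psi u^{-1}\psi^n\phi(e)$, which is bounded by T3 for $E'$.

Let $X$ be as in T4 for $E$. As $E$ is metrizable and $X^{-1}$ is continuous, there are integers $j_n\to\infty$ with $X^{-j_n}e_n\to0$. By the first part the sequence $\phi(X^{-j_n}e_n)$ is bounded. So $\phi(e_n)=X^{j_n}\phi(X^{-j_n}e_n)\to0$ by \eqref{nil}.
\end{proof}

\begin{theorem}\label{abstract}
On tame modules, with continuous $o[P_+]$-linear maps as morphisms, the functor $\mathfrak Y_s$ is fully faithful. It sends strict exact sequences to exact sequences.
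\end{theorem}
\begin{proof}
By Proposition \ref{free} a strict exact sequence gives an exact sequence of sections over $\CC$. By translation and Theorem \ref{sheaf} the same holds over every compact open set. The functor is faithful since $\ev$ is surjective.

A morphism $\mathfrak Y_s(E)\to\mathfrak Y_s(E')$ is determined by the induced map $\Phi:\Mbd(E)\to\Mbd(E')$, which commutes with $P_+$ and with the $\psi_b$. As $H_0$ acts trivially on $E'$, Proposition \ref{coinv} gives $\ev\circ\,\Phi=\phi\circ\ev$ for an $o[P_+]$-linear $\phi:E\to E'$. This map is continuous by Proposition \ref{auto}. Finally $\Phi(f)(b)=\ev(\Phi(\psi_bf))=\phi(f(b))$, so the morphism is $\mathfrak Y_s(\phi)$.
\end{proof}

\subsection{A criterion}
By a \emph{valuation} on $E$ we mean a map $v:E\to\mathbb R\cup\{\infty\}$ whose balls $\{v\ge r\}$ are $o[N_0]$-submodules.

\begin{lemma}\label{crit}
Let $E$ be an $o[P_+]$-module killed by a power of $p$, with trivial action of $H_0$, which satisfies {\rm T2} and on which some $X\in\mathfrak n$ is bijective. Suppose that $E$ is complete and Hausdorff for a countable family of valuations, and that each element of $P_+$ acts continuously. Let $q>1$, and suppose that for each $v$ in the family:
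\begin{itemize}
\item[(a)] there is $c$ with $v(se)\ge qv(e)-c$, \ $qv(\psi e)\ge v(e)-c$ and $v(X^{-1}e)\ge v(e)-c$ for all $e$;
\item[(b)] for each $r$ there is an open subgroup $P_1\subset P_c$ with $v((b-1)e)\ge v(e)+r$ for all $b\in P_1$, $e\in E$.
\end{itemize}
Then $E$ is tame, and a set is bounded if and only if each $v$ is bounded below on it. The projective limit of a sequence of such modules, with the same $X$, is tame, and a subset of it is bounded if and only if its projections are.
\end{lemma}
\begin{proof}
The action is jointly continuous by (b). The ball $\{v\ge r\}$ is $s$-stable if $(q-1)r\ge c$, so $E$ is contracting. T1 and T4 are clear. If each $v$ is bounded below on $B$, then $B$ is bounded by (b). The converse follows from \eqref{nil} and the estimate for $X^{-1}$. The ball $\{v\ge r\}$ is $\psi$-stable if $(q-1)r\le-c$, and intersecting one such ball for each $v$ gives T3. In a projective limit the inverse images of the $U$ form a basis of neighborhoods of $0$, and all the conditions pass to the limit.
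\end{proof}

\section{\'Etale modules over microlocalized rings}\label{S4}

{\sl We suppose that $V=N/H$ is a non-zero $\Qp$-vector space and that $s$ acts on $V$ as multiplication by a power $q>1$ of $\#\kappa$.}

\bigskip Every $P$ admits such data, for example with $V=N/[N,N]$. One takes for $s$ the value, at a suitable power of $p$, of a rational central cocharacter of $L$ having the same positive pairing with all absolute simple roots outside $L$.

\subsection{The rings $\mathcal R_n$}
Let $V_0$ be the image of $N_0$ and put $\Lambda_n=(o/\varpi^n)[[V_0]]$. An element $t\in L_+$ acts by a ring endomorphism $\varphi_t$, and $\varphi_s(x)=x^q$ on $\Lambda_1$. We choose:
\begin{itemize}
\item[--] an $L_+$-stable multiplicative set $S\subset\Lambda_1-\{0\}$ containing the image of some $X\in\mathfrak n$;
\item[--] a non-empty countable $L$-stable set $\mathcal N$ of ultrametric norms on $V$.
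\end{itemize}
For instance $S=\Lambda_1-\{0\}$ and the $L$-orbit of any norm will do. Let $\Lambda_{n,S}$ be the localization of $\Lambda_n$ at the elements $f$ whose reduction $\bar f$ lies in $S$. Since $\varphi_s(\bar f)=\bar f^q$, we have $\Lambda_{n,S}=\bigoplus_{u\in J'}u\varphi_s(\Lambda_{n,S})$.

Two norms on $V$ have a common orthogonal basis \cite[II \S1]{W}. So for $\nu\in\mathcal N$ we can choose a basis $(e_j)$ of $V_0$ orthogonal for $\nu$, and we use the same basis for proportional norms. With $X_j=[e_j]-1$ and $w_j=1/\nu(e_j)$, put
$$v_\nu\Big(\sum_ia_i\XX^i\Big)=\min\{\langle w,i\rangle\mid a_i\ne0\},\qquad\XX^i=\prod_jX_j^{i_j}.$$
On $\Lambda_1$ this is multiplicative, and $v_\nu([a]-1)=1/\nu(a)$ for $0\neq a\in V_0$.

Call $f\in\Lambda_n$ \emph{good} if $\bar f\in S$ and $v_\nu(f)=v_\nu(\bar f)$. Its leading form is then not a zero divisor, so $v_\nu(fx)=v_\nu(f)+v_\nu(x)$. Any $f$ with $\bar f\in S$ is $f_0+z$, where $f_0$, the sum of its terms with unit coefficient, is good and $z^n=0$. So good denominators suffice, and $v_\nu(a/f_0)=v_\nu(a)-v_\nu(f_0)$ extends $v_\nu$ to $\Lambda_{n,S}$, with $v_\nu(xy)\ge v_\nu(x)+v_\nu(y)$. The finite geometric series for $1/(f_0+z)$ gives
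\begin{equation}\label{inv}
v_\nu(1/f)\ge-v_\nu(\bar f)-n\big(v_\nu(\bar f)-v_\nu(f)\big).
\end{equation}
We define $\mathcal R_n$ as the completion of $\Lambda_{n,S}$ for the family $(v_\nu)_{\nu\in\mathcal N}$, and $\mathcal R_\infty=\varprojlim_n\mathcal R_n$.

\begin{lemma}\label{ring}
Let $\nu\in\mathcal N$, $t\in L_+$ and $r>0$. There are a constant $c$ and an open subgroup $P_1\subset P_c$ such that, for all $x\in\Lambda_{n,S}$ and $b\in P_1$,
$$v_\nu(\varphi_tx)\ge v_{\nu\circ t}(x)-c,\qquad qv_\nu(\psi x)\ge v_\nu(x)-c,\qquad v_\nu((b-1)x)\ge v_\nu(x)+r .$$
\end{lemma}
\begin{proof}
a) Let $X'_j,w'_j$ be the coordinates and weights of $\nu\circ t$. In $\Lambda_1$ we have $v_\nu(\varphi_tX'_j)=w'_j$, hence $v_\nu\circ\varphi_t\ge v_{\nu\circ t}$. This is an equality. Indeed, choose $t'\in L_+$ with $t't=s^m$ and put $\nu'=\nu\circ t'^{-1}$. Then on $\Lambda_1$
$$q^mv_{\nu'}(x)=v_{\nu'}(\varphi_{t'}\varphi_tx)\ge v_\nu(\varphi_tx)\ge v_{\nu\circ t}(x)=q^mv_{\nu'}(x).$$
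In $\Lambda_n$ write $\varphi_tX'_j=y_j+z_j$ with $v_\nu(y_j)=w'_j$ and $z_j\in\varpi\Lambda_n$. A non-zero product contains fewer than $n$ factors $z_j$. So the first inequality holds on $\Lambda_n$ with $c=n\max w'_j$. By \eqref{inv}, applied to $\varphi_t(f)$ for $f$ good for $\nu\circ t$, it holds on $\Lambda_{n,S}$ with $(n+1)c$.

b) For $i\ge n$ we have $X_j^{qi}\in\varphi_s(X_j)^{i-n}\Lambda_n$. As $\psi(\varphi_s(y)x)=y\psi(x)$, this gives the second inequality on $\Lambda_n$. Let $x=a/f$ with $f$ good. Since $\varphi_s(f)\equiv f^q$ modulo $\varpi$, the element $a'=\varphi_s(f^n)x$ lies in $\Lambda_n$. By a) and $v_{\nu\circ s}=qv_\nu$, we have $v_\nu(a')\ge qnv_\nu(f)+v_\nu(x)-c$. It remains to note that $\psi(x)=\psi(a')/f^n$.

c) For $u\in N_0$ near $1$ we have $v_\nu(u-1)\ge r$. For $l\in L_c$ near $1$ we have $v_\nu(\varphi_lX_j-X_j)\ge w_j+r$. The last inequality follows on $\Lambda_n$. It extends to fractions, because $\varphi_l(f)$ has the same leading form as $f$.
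\end{proof}

By continuity, the action of $P_+$, the operator $\psi$, the decomposition T2 and these inequalities extend to $\mathcal R_n$.

\subsection{Proof of Theorem \ref{general}}
A \emph{finite projective \'etale $L_+$-module} over $\mathcal R_n$ is a finite projective module $E$ with a continuous semilinear action of $L_+$ whose linearizations are bijective.

Suppose $n<\infty$. Choose finitely many $m_j\in E$ and linear forms $x_j$ with $e=\sum_jx_j(e)m_j$, and put $v_\nu(e)=\min_jv_\nu(x_j(e))$. Property T2 holds since $E$ is \'etale. Writing $x_j=x_j(e)$, we have
\begin{gather*}
te=\sum_j\varphi_t(x_j)\,tm_j,\qquad\psi(e)=\sum_j\sum_{u\in J'}\psi(x_ju)\,\psi(u^{-1}m_j),\\
(t-1)e=\sum_j(\varphi_t(x_j)-x_j)\,tm_j+\sum_jx_j\,(t-1)m_j .
\end{gather*}
With Lemma \ref{ring} and the continuity of $t\mapsto tm_j$, these formulas give the hypotheses of Lemma \ref{crit}. So $E$ is tame. For $n=\infty$, the module $E=\varprojlim\mathcal R_m\otimes E$ is tame as well.

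Linear maps are continuous and preserve bounded sets. An exact sequence of projective modules splits linearly, hence is strict. Conversely a continuous $o[P_+]$-linear map commutes with $o[[V_0]]$, then with its localization, then by density with $\mathcal R_n$. Theorem \ref{general} now follows from Theorem \ref{abstract}. \qed

\begin{remark}{\rm Let $G=GL(2,K)$ with $K/\Qp$ unramified and $\kappa$ large enough, and let $H=1$. Take for $\mathcal N$ the orbit of the absolute value of $K$, and for $S$ the set of elements whose leading form is a monomial in the eigenvectors $Y_\sigma$ of \cite[\S1]{BHHMS}. Then $\mathcal R_1$ is their ring $A$. As $H=1$, the empty word is the only free word, and $\Mbd(E)=E$.}
\end{remark}

\section{Multivariable $(\varphi,\Gamma)$-modules}\label{S5}

{\sl We are in the split case, $H=\bigcap_{\alpha\in I}\ker x_\alpha$, and $|\alpha(s)|=q^{-1}$ for all $\alpha\in I$.}

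\bigskip We put $\Lambda=o[[X_\alpha\mid\alpha\in I]]$, $X=\prod_{\alpha\in I}X_\alpha$ and $R_n=\mathcal O_{\mathcal E,I}/\varpi^n$. An object of $\mathcal M^{et}_I(T_+)$ is called \emph{torsion} if it is killed by a power of $\varpi$.

\subsection{The completion $\widehat D$}

\begin{lemma}\label{summand}
A torsion object $D$ is, as a module, a direct summand of a finite sum $\bigoplus_jR_{n_j}$.
\end{lemma}
\begin{proof}
The modules $\gr^iD=\varpi^iD/\varpi^{i+1}D$ are \'etale, and therefore projective over $R_1$ (compare \cite[Prop.~2.2]{Z2}). Indeed some $\varphi_t$ is a positive power of the Frobenius of $R_1$. A Fitting ideal $\mathfrak f$ of $\gr^iD$ satisfies $\mathfrak f=\varphi_t(\mathfrak f)R_1\subset\mathfrak f^2$, so it is $0$ or $R_1$, since $R_1$ is a noetherian domain.

Let $\varpi^nD=0$. We show by induction on $n$ that $D$ is a direct sum of projective $R_i$-modules with $i\le n$. Lift $\gr^{n-1}D$ to a finite projective $R_n$-module $D_1$, and lift a section of $\varpi^{n-1}:\gr^0D\to\gr^{n-1}D$ to a map $D_1\to D$. This map is split injective on every $\gr^i$ and bijective on $\gr^{n-1}$. So it is injective, and $D/D_1$ is killed by $\varpi^{n-1}$ and has projective graded pieces. The induction applies to $D/D_1$. The extension splits because $\operatorname{Ext}^1_{R_n}(R_i,D_1)=\ker(\varpi^{n-i}|D_1)/\varpi^iD_1=0$.
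\end{proof}

Let $D$ be killed by $\varpi^n$. We fix a \emph{lattice} $D_0$, that is, a finitely generated $\Lambda$-submodule with $D_0[1/X]=D$. For $w\in\mathbb Q_{>0}^I$ put $|w|=\sum w_\alpha$ and
$$v_w(d)=\sup\Big\{r\ \Big|\ d\in\sum_{i\in\mathbb Z^I,\ \langle w,i\rangle\ge r}\XX^iD_0\Big\}.$$
Then $v_w(\XX^id)=v_w(d)+\langle w,i\rangle$. A linear map, or a change of lattice, lowers $v_w$ by at most $c|w|$, with $c$ independent of $w$. We define $\widehat D$ as the completion of $D$ for all the $v_w$. For a general object we put $\widehat D=\varprojlim_n\widehat{D/\varpi^nD}$.

The ring $\widehat R_n$ consists of the series $\sum_{i\in\mathbb Z^I}a_i\XX^i$ over $o/\varpi^n$ whose support meets each half-space $\langle w,i\rangle\le r$ in a finite set, and $v_w$ is the minimum of $\langle w,i\rangle$ on the support. It is flat over $o/\varpi^n$, and $\widehat R_n/\varpi^i=\widehat R_i$ for $i\le n$. By Lemma \ref{summand}, $D$ embeds in $\widehat D$, and $\widehat D=\widehat R_n\otimes_{R_n}D$ when $\varpi^nD=0$.

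\begin{lemma}\label{montel}
Let $D$ be torsion and $B\subset\widehat D$.

(i) If each $v_w$ is bounded below on $B$, then $B$ is relatively compact.

(ii) Let $\mathcal W\subset\mathbb Q_{>0}^I$ be a bounded set whose closure contains the standard basis of $\mathbb R^I$. If $v_w(B)\ge-c$ for all $w\in\mathcal W$, then $B$ lies in a lattice of $D$.
\end{lemma}
\begin{proof}
By Lemma \ref{summand} we may take $D=R_n$. Let $\Sigma$ be the union of the supports of the elements of $B$.

(i) Apply the hypothesis to the weights obtained from $w$ by slightly raising or lowering one coordinate. It shows that each $i_\alpha$ is bounded on $\{i\in\Sigma\mid\langle w,i\rangle\le r\}$. So these sets are finite, and the series supported in $\Sigma$ form a compact set $(o/\varpi^n)^\Sigma$.

(ii) Passing to the limit in $w$ gives $i_\alpha\ge-c$ for all $i\in\Sigma$ and $\alpha\in I$.
\end{proof}

\subsection{Estimates}
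Let $D$ be killed by $\varpi^n$. For $t\in T_+$ and $w\in\mathbb Q^I$, put $q_\alpha=|\alpha(t)|^{-1}$ and $tw=(q_\alpha w_\alpha)_\alpha$. We have $\varphi_t(X_\alpha)=X_\alpha^{q_\alpha}\epsilon(1+\varpi y)$ with $\epsilon\in\Lambda^\times$ and $y\in X_\alpha^{-q_\alpha}\Lambda$. In $R_n$ all integral powers of $1+\varpi y$ lie in $X_\alpha^{-nq_\alpha}\Lambda$. Moreover $\Lambda\,tD_0$ is a lattice, as $D$ is \'etale. So there is an integer $c$, depending on $t$, with
$$X^{c}\,\XX^{ti}D_0\subset\Lambda\,t(\XX^iD_0)\subset X^{-c}\,\XX^{ti}D_0\qquad\text{for all }i\in\mathbb Z^I .$$
The operator $\psi_t$ maps the middle term onto $\XX^iD_0$. Every $j\in\mathbb Z^I$ satisfies $q_\alpha i_\alpha+c\le j_\alpha<q_\alpha i_\alpha+c+q_\alpha$ for some $i$. We deduce, with $c_t$ independent of $w$ and $d$,
\begin{equation}\label{est}
v_w(td)\ge v_{tw}(d)-c_t|w|,\qquad v_{tw}(\psi_td)\ge v_w(d)-c_t|w| .
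\end{equation}
Hence $P_+$ and the $\psi_t$ act on $\widehat D$, where \eqref{est} and the \'etale decompositions persist. For $t=s$ we have $v_{sw}=qv_w$, so
\begin{equation}\label{ests}
qv_w(d)-c_s|w|\le v_w(sd)\le qv_w(d)+c_s|w| .
\end{equation}
Commutation with $s$ makes constants uniform. A similar use of the Frobenius is made in \cite[\S2.2]{Z2}.

\begin{lemma}\label{comm}
For torsion objects $D,D'$ there is a constant $c$ with the following property. Let $\theta:D\to\widehat{D'}$ commute with $s$, and let $w,w'$ be weights. If $v_w(\theta d)\ge v_{w'}(d)-a$ for some $a\in\mathbb R$ and all $d$, then this holds with $a=c(|w|+|w'|)$.
\end{lemma}
\begin{proof}
Let $c\geq0$ serve as $c_s$ in \eqref{ests} for both modules. Then
$$qv_w(\theta d)\ge v_w(\theta sd)-c|w|\ge v_{w'}(sd)-a-c|w|\ge qv_{w'}(d)-a-c(|w|+|w'|).$$
So $a$ can be replaced by $(a+c(|w|+|w'|))/q$. Iterating, we reach $c(|w|+|w'|)/(q-1)$ in the limit.
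\end{proof}

With $\theta=t$ and $w'=tw$ we obtain a constant $c$, \emph{independent of $t$ and $w$}, such that
\begin{equation}\label{uni}
v_w(td)\ge v_{tw}(d)-c|tw|\qquad(d\in\widehat D).
\end{equation}

\begin{proposition}\label{Dtame}
For every $D\in\mathcal M_I^{et}(T_+)$ the module $\widehat D$ is tame, and its bounded subsets are the relatively compact ones.
\end{proposition}
\begin{proof}
By Lemmas \ref{crit} and \ref{montel}(i) and by \eqref{est}, it is enough to check condition (b) of Lemma \ref{crit} for torsion $D$. We follow the idea of \cite[Prop.~8.23]{SVZ}. Let $T_1\subset T$ be an open, topologically finitely generated pro-$p$-subgroup. By \eqref{uni} and Lemma \ref{montel}(ii), $T_1D_0$ generates a lattice. So we may suppose that $D_0$ is $T_1$-stable.

Let $\mathfrak x=(X_\alpha)_{\alpha\in I}\subset\Lambda$ and $j\ge1$. The group $T_1$ acts on the finite module $D_0/\mathfrak x^jD_0$. By Serre's theorem \cite[Thm.~1.17]{DDMS} its subgroups of finite index are open, so an open subgroup acts trivially. For $t$ near $1$ we also have $\varphi_t(X_\alpha)/X_\alpha\in1+\mathfrak x^j$ modulo $\varpi^n$. Hence $(t-1)\XX^iD_0\subset\XX^i\mathfrak x^jD_0$ for all $i$. The same holds for $u\in N_0$ near $1$. This gives (b) with $r=j\min w_\alpha$.
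\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}

\begin{proposition}\label{hat}
The functor $D\mapsto\widehat D$ from $\mathcal M_I^{et}(T_+)$ to tame modules is fully faithful, and sends short exact sequences to strict exact sequences.
\end{proposition}
\begin{proof}
a) It is exact on torsion objects, by Lemma \ref{summand} and $\operatorname{Tor}_1^{R_n}(\widehat R_n,R_i)=0$. For a general sequence $0\to D'\to D\to D''\to0$, apply this to
$$0\to D'/(D'\cap\varpi^nD)\to D/\varpi^nD\to D''/\varpi^nD''\to0$$
and pass to the limit. The transition maps remain surjective after completion, and by the Artin--Rees lemma the first terms have limit $\widehat{D'}$. So $0\to\widehat{D'}\to\widehat D\to\widehat{D''}\to0$ is exact.

b) These groups are separable and completely metrizable, so a continuous surjective homomorphism between closed subgroups of them is open. Thus $\widehat{D'}$ has the induced topology and $\pi:\widehat D\to\widehat{D''}$ is open. Let $(U_k)$ be a decreasing basis of open subgroups of $\widehat D$. Compatible set-theoretic sections of the maps $\widehat D/U_k\to\widehat{D''}/\pi(U_k)$ can be chosen inductively, and give a continuous section of $\pi$. So compact sets lift, and the sequence is strict by Proposition \ref{Dtame}.

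c) The functor is faithful since $D\subset\widehat D$. Let $\phi:\widehat D\to\widehat{D'}$ be continuous and $o[P_+]$-linear. As $D$ is dense, it suffices to show that $\phi$ restricts to a linear map $D\to D'$. By a) and b) we can reduce modulo $\varpi^n$, and $D'=\varprojlim D'/\varpi^nD'$. So we may suppose $D$ and $D'$ torsion. The map $\phi$ commutes with the Laurent polynomials in the $X_\alpha$, hence with $R_n$. Therefore $v_w(\phi d)\ge v_w(d)+\min_jv_w(\phi d_j)$, where the $d_j$ generate $D_0$. Lemma \ref{comm} gives $v_w(\phi D_0)\ge-2c|w|$ for all $w$, and Lemma \ref{montel}(ii) gives $\phi(D_0)\subset D'$.
\end{proof}

Together with Theorem \ref{abstract} this shows that $\mathbb Y_{I,s}$ is exact and fully faithful.

If $I=\Delta$, two choices of $s$ have powers which differ by an element $z$ invertible in $T_+$. A harmonic function satisfies $F(gz^k)=z^{-k}F(g)$. By \eqref{uni}, the $z^k$ for $k\in\mathbb Z$ change each $v_w$ by a bounded amount. So conditions (A) and (B) are the same for the two choices. This proves Theorem \ref{main}(i).

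\begin{proof}[Proof of Corollary \ref{galois}]
By the main theorem of \cite{Z2}, the Galois representations in question form a category equivalent to that of the finitely generated $\mathcal O_{\mathcal E,I}$-modules with an \'etale action of $(\Zp-\{0\})^I$. When the centre is connected, $(\alpha)_{\alpha\in I}:T_+\to(\Zp-\{0\})^I$ is surjective. Inflation to $T_+$ is then exact and fully faithful.
\end{proof}

\subsection{Compact representations}

\begin{proof}[Proof of Theorem \ref{recip}]
A continuous equivariant map $x\mapsto F_x$ from $\Pi$ to the functions $G\to\widehat D$ has the form $F_x(g)=\lambda(g^{-1}x)$, for a unique continuous linear $\lambda:\Pi\to\widehat D$. Condition (B) holds because $\lambda(\Pi)$ is compact. Condition (A) holds because $\lambda(y^{-1}x)-\lambda(x)\to0$ uniformly in $x\in\Pi$ when $y=s^{-k}\bar ns^k\to1$. Condition (H) for all $F_x$ reads
\begin{equation}\label{W}
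\lambda(x)=\sum_{u\in J}ut\,\lambda(t^{-1}u^{-1}x).
\end{equation}
Group the $u$ according to their class modulo $H_0tN_0t^{-1}$ and use the \'etale decomposition of $\widehat D$. We find that \eqref{W} is equivalent to $N_0$-equivariance together with \eqref{hecke}.

It remains to see that \eqref{W} forces $B=\lambda(\Pi)\subset D$. We may suppose $D$ torsion. Let $\mathbf 1=(1,\dots,1)$ and $\mathcal W=\{w\mid tw=\mathbf 1\text{ for some }t\in T_+\}$. By \eqref{W} and \eqref{uni}, for $w\in\mathcal W$,
$$\inf v_w(B)\ge\inf v_{\mathbf 1}(B)-c|I|>-\infty .$$
The simple roots being linearly independent, the closure of $\mathcal W$ contains the standard basis. Lemma \ref{montel}(ii) applies.
\end{proof}

\subsection{The role of the completion}
The literal analogue of the module $\Mbd$ of \cite{SVZ} consists of the $f$ for which $f(Q)$ lies in a lattice of $D$. It need not be stable under the stabilizer of $\CC$.

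\begin{proposition}\label{needed}
Let $G=GL(3,\Qp)$, $I=\Delta$ and $D=R_1$. There are $F\in\FF_{\CC}$ with $F(Q)$ in a lattice of $D$, and $g\in G$ with $g\CC=\CC$, such that $F(g)\notin D$.
\end{proposition}
\begin{proof}
Let $\alpha,\beta$ correspond to the matrix units $E_{12},E_{23}$. Take $s=\operatorname{diag}(p^2,p,1)$, $z=1+E_{13}$ and $g=1+pE_{32}$. Then $g^{-1}zg=z\,u_\alpha(p)$. The elements $g_k=s^{-k}gs^k$ stabilize $\CC$ and tend to $1$.

Let $F'\in\FF_{\CC}$ extend $\sigma(X_\beta^{-1})$, and put $F_k=s^k(z-1)F'=(z^{p^{2k}}-1)s^kF'$. The function $F_k$ vanishes on $N_0s^j$ for $j\le k$, and $F_k(Q)$ lies in the $\psi$-stable lattice generated by $X_\beta^{-1}$. Since $\ev$ is equivariant,
$$F_k(g)=X_\alpha^{p^{2k+1}}(s^kF')(g)=X_\alpha^{p^{2k+1}}(s^kg_k^{-1}F')(1)=X_\alpha^{p^{2k+1}}\varphi_s^k(F'(g_k)).$$
By Remark \ref{unif}, $F'(g_k)\to X_\beta^{-1}$. So for large $k$ the monomial $X_\alpha^{p^{2k+1}}X_\beta^{-p^k}$ occurs in $F_k(g)$. By the same remark $F_k(g)\to0$, and for $A\subset\mathbb N$ the extension $F_A$ of $\sum_{k\in A}F_k|_{P_+}$ satisfies $F_A(g)=\sum_{k\in A}F_k(g)$.

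If some $F_k(g)\notin D$ we are done. Otherwise choose $A$ infinite and so sparse that none of these monomials cancels in the sum. Then the exponents of $X_\beta$ in $F_A(g)$ are not bounded below.
\end{proof}

\section{The case of one simple root}\label{S6}

{\sl We keep the notation of section \ref{S5}, with $I=\{\alpha\}$. Every strictly dominant $s$ is now allowed.}

\bigskip Here $\widehat D=D$ with its weak topology. A set is bounded if and only if its image in each $D/p^nD$ lies in a lattice, which is the notion of \cite[\S9.1]{SVZ}.

\subsection{The functors $\mathbb Y_s$ and $\mathbb Y_\cup$}
Let $M=\Lambda_{\ell_\alpha}(N_0)\otimes_{\iota_\alpha}D$ be the \'etale $o[P_+]$-module of \cite[Thm.~8.20]{SVZ}, with its $P_+$-equivariant surjection $\ell_M:M\to D$. For $m\in M$ the function $f_m(b)=\ell_M(\psi_bm)$ on $P_+$ is harmonic.

Let $t\in T_+$ be such that the groups $t^kH_0t^{-k}$ shrink to $1$, and let $J_k$ be a $t^k$-system. The closed submodules
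$$M_k=\bigoplus_{u\in J_k}ut^k\ker\ell_M=\{m\mid f_m(N_0t^k)=0\}$$
tend to $0$ for the topology defined by the maximal ideal of $\Lambda_{\ell_\alpha}(N_0)$. This is \cite[Lemma~8.17]{SVZ}, whose proof uses only that the groups shrink. Since $M$ is complete for that topology, $M=\varprojlim M/M_k$. Thus
\begin{equation}\label{Mt}
M\simeq\{f:N_0t^{\mathbb N}\to D\mid f\text{ satisfies (H) for $1$ and $t$}\}.
\end{equation}
Take $t=s$. By definition, the submodule $\Mbd\subset M$ of \cite{SVZ} consists of the $m$ with $f_m(Q)$ bounded. By Lemma \ref{Q} it is identified with our $\Mbd(D)$. The identification commutes with the $\psi_b$, hence with $P_+$ \cite[Lemma~3.7]{SVZ}.

\begin{proposition}\label{compare}
This identification extends to an isomorphism $\mathbb Y_s(D)\simeq\mathfrak Y_s(D)$.
\end{proposition}
\begin{proof}
By \cite[\S5.2]{SVZ}, a $G$-equivariant sheaf is determined by its \'etale module of sections over $\CC$ and the operators $\mathcal H_g=\Res_{\CC}\circ\,g$ on it. For $\mathbb Y_s(D)$ these are
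$$\mathcal H_gm=\lim_{k\to\infty}\sum_ub_us^k\,\psi_{us^k}(m).$$
Here $u$ runs over the elements of an $s^k$-system for which $gu=b_u\bar n_u$ with $b_u\in N_0T$ and $\bar n_u\in\overline N$. So $\ell_M(\mathcal H_gm)=\lim\sum_ub_us^kf_m(us^k)$.

Let $F\in\FF_{\CC}$ extend $f_m$. The stabilizer of $\CC$ is open, so for large $k$ we have $gus^k\CC=b_us^k\CC$. These sets form a partition of $g\CC\cap\CC$. A section $F'$ over $b\CC$, with $b\in P_+$, satisfies $F'(1)=bF'(b)$. Hence
$$(gF)(1)=\sum_ub_us^k\,(gF)(b_us^k)=\sum_ub_us^k\,F(u\bar n_u^{-1}s^k).$$
The operators $b_us^k$ are equicontinuous on $D$, so (A) gives $(gF)(1)=\ell_M(\mathcal H_gm)$. Replacing $g$ by $b^{-1}g$ and using $\mathcal H_{b^{-1}g}=\psi_b\mathcal H_g$, we get $(gF)(b)=f_{\mathcal H_gm}(b)$ for all $b\in P_+$.
\end{proof}

The sections over $\CC$ of $\mathbb Y_\cup(D)$ are the filtered union of the $\Mbd$ \cite[Cor.~9.17, Lemma~10.1]{SVZ}. Exactness and Proposition \ref{coinv} pass to this union. The proof of Theorem \ref{abstract}, together with Proposition \ref{hat}, then shows that $\mathbb Y_\cup$ is exact and fully faithful.

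\subsection{The functor $\mathbb Y_\cap$}
The sections over $\CC$ of $\mathbb Y_\cap(D)$ are $M_\cap(D)=\bigcap_s\Mbd$. Choose $t,t_\alpha\in T_+$ with $\alpha(t)=1$ and $|\alpha(t_\alpha)|=q^{-1}<1$, and with $|\beta(t)|<1$ and $\beta(t_\alpha)=1$ for the simple roots $\beta\ne\alpha$. The groups $t^kH_0t^{-k}$ shrink to $1$. Replacing $t$ by a power, we may suppose $tH_0t^{-1}\subset t_\alpha H_0t_\alpha^{-1}$.

Put $s_r=t_\alpha t^r$. By \cite[Prop.~9.15]{SVZ} we have $M^{bd}_{st_0}\subset\Mbd=M^{bd}_{s^j}$ for $j\ge1$ and $t_0\in T_+$ with $|\alpha(t_0)|=1$. Hence $M_\cap(D)=\bigcap_{r\geq1}M^{bd}_{s_r}$.

Let $p^nD=0$ and write $v=v_1$. By \eqref{Mt}, the formula $\mu(ht^kH_0t^{-k})=t^kf_m(ht^k)$ identifies $M$, equivariantly for $H_0$, with the finitely additive $D$-valued measures on $H_0$. Let $h_1,\dots,h_d$ be the $u_\gamma(1)$ for the positive roots $\gamma\ne\alpha$, and identify $\Zp^d$ with $H_0$ by $x\mapsto h_1^{x_1}\cdots h_d^{x_d}$. By Mahler's theorem the measures are the formal sums
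$$\mu=\sum_{i\in\mathbb N^d}(h_1-1)^{i_1}\cdots(h_d-1)^{i_d}\,e_i,\qquad e_i=\int\binom xi\,d\mu\in D,$$
with arbitrary coefficients, and $e_0=\ell_M(m)$.

\begin{proposition}\label{cap}
For torsion $D$, we have $m\in M_\cap(D)$ if and only if for each $\varepsilon>0$ there is $c$ with $v(e_i)\ge-c(1+|i|)^\varepsilon$ for all $i$.
\end{proposition}
\begin{proof}
Put $f=f_m$ and $a_k=\max(1,-\min v(f(N_0t^k)))$. We show that both conditions are equivalent to $\log a_k=o(k)$. The element $t$ acts linearly and bijectively on $D$. By Lemma \ref{comm} its integral powers change $v$ by a bounded amount.

Suppose $m\in M^{bd}_{s_r}$. Apply (H) with $t_\alpha^jt^{rj-k}$ for $j=\lceil k/r\rceil$, and then \eqref{uni}. We get $a_k=O(q^{k/r})$. So $m\in M_\cap(D)$ implies $\log a_k=o(k)$.

Conversely, (H) gives $\psi_{t'}f(b)=\sum_{h\in H_0/t'H_0t'^{-1}}f(bht')$ for $t'\in T_+$. Using this for $t^j$ and for $t_\alpha^j$, we find
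$$f(us_r^j)=t^j\,\psi_{t_\alpha}^j\sum_hf(ut^{rj}ht^j),\qquad h\in t_\alpha^jH_0t_\alpha^{-j}/t^jH_0t^{-j}.$$
By \eqref{est} the valuation of this element is at least $-q^{-j}a_{(r+1)j}-c$. This is bounded below in $j$ when $\log a_k=o(k)$.

The group law of $H_0$ is polynomial. So the partitions of $H_0$ modulo $t^kH_0t^{-k}$ and modulo $p^k\Zp^d$ refine each other, up to replacing $k$ by $O(k+1)$. Modulo $p^n$, the function $\binom xi$ is periodic modulo $p^k$ for some $k=O(\log(2+|i|))$. A function periodic modulo $p^k$ is, modulo $p^n$, a combination of the $\binom xi$ with all $i_j<np^k$. Hence $e_i$ is an integral combination of masses of level $O(\log(2+|i|))$, and a mass of level $k$ is an integral combination of $e_i$ with $\log(1+|i|)=O(k+1)$. The stated growth condition is therefore equivalent to $\log a_k=o(k)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}(ii)]
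An injection of torsion objects changes $v$ by a bounded amount, and along a surjection elements lift with a bounded loss. By Proposition \ref{cap}, $M_\cap$ is thus exact on torsion objects. In general $M_\cap(D)=\varprojlim M_\cap(D/p^nD)$ by \cite[Lemma~9.6]{SVZ}. Exactness follows as in part a) of the proof of Proposition \ref{hat}. In particular $M_\cap(D)/p^n=M_\cap(D/p^nD)$.

Let $D$ be torsion, and let $m\in M_\cap(D)$ have $e_0=0$. Sort its monomials by the first index $j$ with $i_j>0$. This writes $m=\sum_j(h_j-1)m_j$, and $m_j\in M_\cap(D)$ by Proposition \ref{cap}. So $D$ is the module of $H_0$-coinvariants of $M_\cap(D)$.

As in the proof of Theorem \ref{abstract}, a morphism $\mathbb Y_\cap(D)\to\mathbb Y_\cap(D')$ is therefore induced, modulo each $p^n$, by a unique morphism $D/p^nD\to D'/p^nD'$. These are compatible, and their limit is the unique morphism $D\to D'$ inducing the given one.
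\end{proof}

\end{document}
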